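# A Sharp Computational Threshold for Reconstructing Random Hypergraphs From Graph Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replacing each hyperedge of a hypergraph by a clique produces its *graph projection*. When a random $d$-uniform hypergraph has average degree $n^\delta$ with $\delta<\frac{d-1}{d+1}$, listing the cliques of the projection recovers almost all of it. Above this exponent no method recovers a constant fraction. We determine what low-degree polynomials can do at the critical exponent. For every $d\ge3$ and every leading constant, the best polynomials of degree $n^{\Omega(1)}$ have asymptotically the same mean squared error as belief propagation, provided the projection contains a polynomially small fraction of spurious edges. This gives a sharp threshold for almost exact recovery, and an efficient algorithm attains it.

For every $d\ge6$, exhaustive search succeeds beyond this threshold, at densities larger by a factor tending to $\mathrm e$ as $d$ grows. Hypergraph reconstruction therefore has a statistical-computational gap in the low-degree model.

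## 1 Introduction

Group interactions are often recorded only in pairs: we see who has written a paper with whom, but not the author lists. Recovering the groups means undoing the projection of a hypergraph to a graph [YPP21]. One can ask whether the graph retains the necessary information, and whether an efficient algorithm can extract it.

Bresler, Guo and Polyanskiy [BGP24] initiated the study of these questions for random $d$-uniform hypergraphs of average degree $n^\delta$. They found the exact recovery threshold for $d=3$ and asked whether a statistical-computational gap appears when $d\ge6$. With Yao [BGPY25], they then found the critical exponents for all $d$. The exponent for almost exact recovery is $\frac{d-1}{d+1}$, and efficient algorithms reach it. Noisy and non-uniform variants were treated in [GLX25, MG26], also at the level of exponents. Any gap must therefore lie at the critical exponent itself, where true and false cliques are comparable in number.

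There is reason to expect a gap there. Locally, the problem resembles finding a planted perfect matching in a sparse random hypergraph. For that model a gap was predicted by the cavity method [ATSZ22], and was conjectured again by Villani and Yang [VY26], who proved nearly matching statistical bounds. In the matching model, however, the false hyperedges are independent noise. In a projection they are generated by the signal itself.

A standard way to study such gaps is to bound the error of low-degree polynomials [SW22, SW25]. For rank-one matrix estimation in Gaussian noise, Montanari and Wein [MW25] showed that constant-degree polynomials do no better than message passing. This was recently extended to growing degree [Li26, FJSW26].

We prove such an equivalence for hypergraph reconstruction, up to polynomially large degree, and use it to exhibit a gap for every $d\ge6$. The main step shows that a polynomial of degree $n^c$ on $n$ vertices can be transplanted, with almost no loss, to arbitrarily large instances. There its degree is effectively constant, so it is a local algorithm. This step needs no information about the fixed points of belief propagation.

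### 1.1 Problem Formulation at the Critical Density

#### 1.1.1 Random hypergraphs and their projections

Fix $d\ge3$ and $\kappa>0$, and put
$$k=\binom d2,\qquad a=\frac2{d+1},\qquad p=\kappa n^{-ak},\qquad q=\frac{p\,n^{d-2}}{(d-2)!},\qquad \lambda=\frac{q^k}{p}=\frac{\kappa^{k-1}}{((d-2)!)^k}.$$
Thus $p=\kappa n^{-d+1+\delta}$ with $\delta=\frac{d-1}{d+1}$, and $q=\Theta(n^{-a})$ is the edge density of the projection. The constant $\lambda$ is the limiting ratio of false cliques to true ones.

A *cell* is a subset of $[n]$ of size $d$ or $2$. Let $(\omega_j)$ be independent Poisson variables indexed by cells, with means $\mu_h=p$ for $d$-sets and $\mu_e=\varepsilon q$ for pairs. Define
$$\mathcal H=\{h:|h|=d,\ \omega_h\ge1\},\qquad Y_e=\sum_{j\supseteq e}\omega_j,\qquad G=\{e:Y_e\ge1\}.$$
The hypergraph $\mathcal H$ has independent hyperedges of probability $1-\mathrm e^{-p}\sim p$. The graph $G$ is its projection $\mathrm{Proj}(\mathcal H)$ together with a fraction of about $\varepsilon$ of independent spurious edges. The case $\varepsilon=0$ is the model of [BGP24, BGPY25]. The array $Y$ also records multiplicities.

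#### 1.1.2 Almost exact recovery and low-degree error

Let $M=p\binom nd$. An estimator $\widehat{\mathcal H}(G)$ achieves *almost exact recovery* if $\mathbb E|\widehat{\mathcal H}\triangle\mathcal H|=o(M)$. Let $h_0=[d]$ and $x=\mathbf 1\{h_0\in\mathcal H\}$, and define
$$\mathrm{MMSE}_{\le D}=\frac1p\inf_{\deg f\le D}\mathbb E(f-x)^2 .$$
Here $f$ is a polynomial in the edge indicators of $G$. All results also hold for polynomials in $Y$. With this normalization the estimator $f=0$ has error $1-o(1)$.

### 1.2 Results

The answer is given by the density evolution of belief propagation. Let $R_0=1$. Given the law of $R_t$, let $W_t$ be a product of $k-1$ independent copies of $R_t$, and define a compound Poisson variable $R_{t+1}$ by
$$\mathbb E\,\mathrm e^{-\theta R_{t+1}}=\exp\Big(-\lambda\,\mathbb E\big[W_t\big(1-\mathrm e^{-\theta/(\lambda W_t)}\big)\big]\Big),\qquad\theta>0. \tag{1}$$
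The integrand is $0$ when $W_t=0$. With independent copies $R_t^{(i)}$, set
$$\rho(\lambda)=\lim_{t\to\infty}\mathbb E\frac1{1+\lambda R_t^{(1)}\cdots R_t^{(k)}},\qquad \lambda_d^*=\sup\{\lambda:\rho(\lambda)=1\}.$$
The limit exists and $\rho$ is nonincreasing (Appendix A.1). Throughout, $c=d^{-5}$.

**Theorem 1.1 (Optimal low-degree error).** *Fix $d\ge3$ and $\lambda>0$. If $n^{-c}\le\varepsilon=o(1)$, $D\to\infty$ and $D\le n^c$, then*
$$\mathrm{MMSE}_{\le D}\longrightarrow1-\rho(\lambda).$$

These polynomials therefore have vanishing error for $\lambda<\lambda_d^*$, and error bounded away from zero for $\lambda>\lambda_d^*$. The next theorem locates the threshold and makes the positive side algorithmic.

**Theorem 1.2 (The threshold).** *If $\lambda<\lambda_d^*$ and $0\le\varepsilon=o(1)$, almost exact recovery is achievable in expected polynomial time. Moreover, $\lambda_d^*\ge1$, and $\rho(\lambda)\le5/\lambda$ for $\lambda\ge12\max(k,15)$. As $d\to\infty$,*
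$$\lambda_d^*=(\mathrm e+o(1))\binom d2 .$$

**Theorem 1.3 (Recovery beyond the threshold).** *If $d\ge6$, $\lambda\le \mathrm e^k/(30k^2)$ and $0\le\varepsilon\le(\log n)^{-2}$, almost exact recovery is information theoretically possible.*

Table 1 combines these results. Its last range is nonempty for all $d\ge6$, and contains $[180,484]$ for $d=6$. The values of $p$ at its two ends have ratio $(\mathrm e^k/(360k^3))^{1/(k-1)}$, which tends to $\mathrm e$.

| Range of $\lambda$ | Limiting error at degree $n^c$ | Limiting error of the best estimator |
|---|---|---|
| $\lambda<\lambda_d^*$ | $0$ | $0$ |
| $\lambda_d^*<\lambda<12k$ | $1-\rho(\lambda)>0$ | $0$ |
| $12k\le\lambda\le \mathrm e^k/(30k^2)$ | at least $1-5/\lambda$ | $0$ |

*Table 1: The gap for $d\ge6$ and $n^{-c}\le\varepsilon\le(\log n)^{-2}$.*

The proof of Theorem 1.1 uses the noise, although the answer does not depend on it. Without noise we prove two weaker statements.

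**Theorem 1.4 (The noiseless model).** *Let $d\ge3$ and $\varepsilon=0$. Then $\mathbb E(f-x)^2\ge(1-\rho(\lambda)-o(1))p$ in each of the following cases.*

*(a) The degree of $f$ is bounded.*

*(b) The degree of $f$ is at most $n^{c/5}$, and its mean squared error stays below $n^{c/5}p$ at all noise levels in $[0,n^{-c/5}]$.*

The error allowed in (b) is polynomially larger than that of $f=0$, so the condition excludes only polynomials that blow up under vanishing noise. Our lower bounds concern polynomials. They are evidence of hardness for general algorithms, but do not prove it; see [Mao26] for the limits of such evidence.

### 1.3 Notation

We write $E(h)$ for the $k$ pairs in a $d$-set $h$. For a multigraph $S$, let $|S|$ be its number of edges, $v(S)$ its number of vertices, and $v_0(S)$ its number of vertices outside $h_0$. Put
$$w(S)=v_0(S)-a|S|.$$
Graphs have no isolated vertices unless stated otherwise. Except in Section 5 and Appendix B.6, isomorphisms, copies and automorphisms fix $h_0$ pointwise. We write $\|f\|^2=\mathbb Ef^2$. Constants may depend on $d$ and $\lambda$, except in Appendix A.

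## 2 Main Ideas

We first describe the neighborhood of a clique and the best local algorithm. We then state two lemmas showing that low-degree polynomials can do no better.

### 2.1 The Local Picture: Clique Trees

A *clique tree* is built from the root clique $E(h_0)$ by repeatedly gluing a $d$-clique along an existing edge, using $d-2$ new vertices. The glued clique is a *child* of that edge and the *creator* of its $k-1$ new edges. The root creates its own $k$ edges. The root and the glued cliques are the only $d$-cliques in the tree.

Since $a(k-1)=d-2$, gluing does not change $w$. The following lemma, proved in Appendix B.1, shows that partial gluings do.

**Lemma 2.1.** *(a) For nonempty $J\subseteq E(h)$, let $\mathrm{def}(J)=a(k-|J|)-(d-v(J))$. Then $\mathrm{def}(J)=0$ if $|J|\in\{1,k\}$, and $\mathrm{def}(J)\ge\frac1{d+1}$ otherwise.*

*(b) Every subgraph $S$ of a clique tree, with isolated vertices allowed, has $w(S)\ge-ak$. Equality holds exactly when $S$ is a clique tree obtained by omitting some gluing steps.*

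Define a random clique tree as follows. Each clique is marked true or false. Every edge receives an independent $\mathrm{Poi}(\lambda)$ number of false children. If its creator is false, it also receives one true child. Let $P_1$ and $P_0$ be the laws of the unmarked tree when the root is true and false, respectively. Appendix A.1 shows that
$$1-\rho(\lambda)=\inf_g\big\{\mathbb E_1(1-g)^2+\lambda\,\mathbb E_0g^2\big\}, \tag{2}$$
where $g$ ranges over functions of the unmarked tree. Optimizing over multiples of $g$ gives
$$(\mathbb E_1g)^2\le\rho(\lambda)\big(\mathbb E_1g^2+\lambda\,\mathbb E_0g^2\big). \tag{3}$$

### 2.2 An Efficient Algorithm: Counting Clique Trees

For a finite clique tree $T$, let $X_T$ count the copies of $T$. It can be evaluated on $G$, on the random clique tree, or on $Y$, where a copy has weight $\prod_e Y_e$. A *tree polynomial* is a finite linear combination of the $X_T$. The next two lemmas are proved in Appendices B.2 and B.3.

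**Lemma 2.2.** *Let $0\le\varepsilon=o(1)$, and evaluate fixed tree polynomials $g,g'$ on $G$ or on $Y$. Then*
$$\frac{\mathbb E[gg']}p\to\mathbb E_1[gg']+\lambda\mathbb E_0[gg'],\qquad \frac{\mathbb E[g\,\omega_{h_0}]}p\to\mathbb E_1g,\qquad\frac{\mathbb E[gx]}p\to\mathbb E_1g.$$

**Lemma 2.3.** *Tree polynomials are dense in $L^2(P_1+P_0)$.*

By (2) and these lemmas, for every $\eta>0$ there is a tree polynomial $g_\eta$ with
$$\limsup_{n\to\infty}\ \mathbb E(g_\eta-x)^2/p\le1-\rho(\lambda)+\eta. \tag{4}$$

> **Algorithm 1 (Tree counting).** For each $d$-clique $h$ of $G$, evaluate $g_\eta$ with root $h$. Output the cliques whose value is at least $1/2$.

If $\lambda<\lambda_d^*$, the expected number of errors is at most $(4\eta+o(1))M$. Copies of a tree can be listed by adding one clique at a time, at cost $O_\eta(n^d)$ per partial copy. By Lemma 2.2 the expected number of partial copies over all roots is $O_\eta(M)$. Letting $\eta\to0$ slowly proves the algorithmic part of Theorem 1.2. The bounds on $\lambda_d^*$ are proved in Appendix A.

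### 2.3 Expanding a Polynomial in the Hidden Cells

As in Sohn and Wein [SW25], we expand an estimator in the underlying independent variables. Let $\partial_j$ be the forward difference in $\omega_j$. For a multiset $\Gamma$ of cells, with multiplicities $\Gamma_j$, set
$$F(\Gamma)=\mathbb E\Big[\Big(\prod_{j\in\Gamma}\partial_j\Big)f\Big],\qquad\mu(\Gamma)=\prod_j\frac{\mu_j^{\Gamma_j}}{\Gamma_j!}.$$
Parseval's identity for Poisson variables [LP11] states that, for square-integrable $f$,
$$\|f\|^2=\|F\|_\mu^2:=\sum_\Gamma\mu(\Gamma)F(\Gamma)^2. \tag{5}$$
We also have $\mathbb E[f\omega_{h_0}]=pF(h_0)+pF(\emptyset)$.

If $f$ depends only on $Y$, adding $h$ has the same effect as adding its $k$ pairs. Hence
$$\partial_h=\sum_{\emptyset\ne J\subseteq E(h)}\partial_J,\qquad \partial_J=\prod_{e\in J}\partial_e. \tag{6}$$
If $f$ has degree at most $D$ in $Y$, then $F(\Gamma)=0$ for $|\Gamma|>D$.

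**Definition 1.** Let $h$ be a $d$-cell of $\Gamma$, with repeated cells treated as different members. A vertex of $h$ is *private* if it lies neither in $h_0$ nor in another member of $\Gamma$. A nonempty $J\subseteq E(h)$ is *regular* if either $J=E(h)$, or $J=\{e\}$ and all vertices of $h\setminus e$ are private. Let $F^*(\Gamma)$ be the result of expanding every $d$-cell in $F(\Gamma)$ by (6) and keeping only regular choices.

A regular choice sees either a whole hyperedge, or one edge of a hyperedge that is otherwise unattached. These are the interactions present in the random clique tree.

### 2.4 Low-Degree Polynomials Are Local

The first lemma says that irregular terms are negligible relative to $\|f\|$, however much cancellation there is among the monomials of $f$.

**Lemma 2.4.** *Let $0<\varepsilon\le1$, let $f$ have degree at most $D$ in $Y$, and suppose that $\vartheta=D^{2k+3}\varepsilon^{-k}n^{-1/(d+1)}\to0$. Then $\|F-F^*\|_\mu=O(\sqrt\vartheta)\|f\|$.*

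Call $f$ *symmetric* if it is invariant under permutations fixing $h_0$ pointwise. Let $\mathcal T$ be the family of sets of pairwise edge-disjoint $d$-cells whose projection is a clique tree.

**Lemma 2.5.** *Let $0\le\varepsilon\le1$, and let $f$ be a symmetric polynomial in $Y$ or $G$ of degree at most $D=o(\sqrt n)$. Then, uniformly in $f$,*
$$pF^*(h_0)^2\le(\rho(\lambda)+o(1))\sum_{\Gamma\in\mathcal T}\mu(\Gamma)F^*(\Gamma)^2 .$$

*Proof of Theorem 1.1.* The upper bound is (4). For the lower bound we may assume $\|f\|\le2\sqrt p$, since otherwise $f$ is worse than $0$. Appendix B.4 shows that such a polynomial of degree $D\le n^c$ in $G$ is within $L^2$ distance $p$ of a polynomial of degree $O(D^2)$ in $Y$. So it suffices to treat polynomials in $Y$ of degree $O(n^{2c})$. For these $\vartheta\to0$, because $(5k+6)(d+1)<d^5$.

Averaging over permutations does not increase the error, so we may take $f$ symmetric. Lemmas 2.4 and 2.5 give
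$$\sqrt p\,|F(h_0)|\le\sqrt p\,|F^*(h_0)|+\|F-F^*\|_\mu\le(\sqrt\rho+o(1))\|f\|.$$
Also $|F(\emptyset)|\le\|f\|$ and $\|\omega_{h_0}-x\|=O(p)$. Hence $\mathbb E[fx]\le(\sqrt\rho+o(1))\sqrt p\,\|f\|$. Completing the square yields $\mathbb E(f-x)^2\ge(1-\rho-o(1))p$. ∎

## 3 Irregular Terms Are Negligible

In this section we prove Lemma 2.4. An irregular piece of a hyperedge can be read as a set of spurious edges, and the coefficient of that configuration is already controlled by (5).

**Inclusion-exclusion.** For each $d$-cell $h$, write the sum over regular $J$ as $\partial_h$ minus the sum over irregular $J$. This gives
$$F^*=F+\sum_{r\ge1}(-1)^rF_r,\qquad F_r(\Gamma)=\sum F(\Gamma').$$
The last sum is over the choices of $r$ of the $d$-cells of $\Gamma$, say $h_1,\dots,h_r$, and of sets $J_i\subseteq E(h_i)$ irregular in $\Gamma$. The multiset $\Gamma'$ is obtained by replacing each $h_i$ by the pairs in $J_i$. Call such a choice a *move* from $\Gamma$ to $\Gamma'$.

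Only moves with $|\Gamma|\le|\Gamma'|\le D$ contribute, and at most $(2^kD)^r$ of them start at a given $\Gamma$. By Cauchy–Schwarz,
$$\|F_r\|_\mu^2\le(2^kD)^r\sum_{|\Gamma'|\le D}\mu(\Gamma')F(\Gamma')^2\sum_{\text{moves }\Gamma\to\Gamma'}\frac{\mu(\Gamma)}{\mu(\Gamma')}. \tag{7}$$

**Counting moves backwards.** Fix $\Gamma'$. Each $J_i$ can be chosen in at most $(D+1)^k$ ways. Once the $h_i$ are also given, $\Gamma$ is determined, and there are at most $D^r$ ways to specify which occurrences were replaced. Moreover,
$$\frac{\mu(\Gamma)}{\mu(\Gamma')}\le\prod_{i=1}^rp\Big(\frac D{\varepsilon q}\Big)^{|J_i|}.$$

To choose the $h_i$, fill in order $\sum_i(d-v(J_i))$ slots with their missing vertices. Call a slot *old* if its vertex lies in $h_0$, in a member of $\Gamma'$, or in an earlier slot. An old slot has at most $3dD$ possible values.

Suppose $r_1$ of the $J_i$ are single edges. Each of these is irregular, so we can mark one of its slots that holds a non-private vertex. If that vertex lies in $h_0$ or in a member of $\Gamma'$, the slot is old. Otherwise the vertex fills at least two slots, and all but the first are old. A vertex filling $s$ marked slots therefore gives at least $\max(s-1,1)\ge s/2$ old slots. So at least $r_1/2$ slots are old, and the number of choices of $(h_i)$ is at most
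$$2^{dr}\,n^{\sum_i(d-v(J_i))}\,(3dD/n)^{r_1/2}.$$

**Summing.** We have $pq^{-|J|}n^{d-v(J)}=O(n^{-\mathrm{def}(J)})$. By Lemma 2.1(a), each $J_i$ with at least two edges contributes a factor $O(n^{-1/(d+1)})$. Each single edge contributes $O(\sqrt{D/n})$. Collecting the powers of $D$ and $\varepsilon$ in (7), we obtain
$$\|F_r\|_\mu^2\le(C\vartheta)^r\|F\|_\mu^2.$$
Taking square roots and summing over $r$ proves the lemma. ∎

## 4 Transplanting a Polynomial to a Larger Instance

In this section we prove Lemma 2.5. The reduction of bounded-degree polynomials to trees is in the spirit of [MW25]. For a multiset $\Gamma$ of $d$-cells, put $w(\Gamma)=v_0(\Gamma)-ak|\Gamma|$. The total $\mu$-weight of a fixed isomorphism type is $\Theta(n^{w(\Gamma)})$.

**Lemma 4.1.** *Let $\Gamma$ consist of $d$-cells. Choose nonempty $J_h\subseteq E(h)$ for $h\in\Gamma$, and let $S=\sum_hJ_h$.*

*(a) We have $w(S)\ge w(\Gamma)$, with equality exactly when all $J_h$ are regular.*

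*(b) If all $J_h$ are regular, then $S$ is a clique tree if and only if $\Gamma\in\mathcal T$.*

*Proof.* Write
$$w(S)-w(\Gamma)=\sum_h\mathrm{def}(J_h)+\Big[\sum_h(d-v(J_h))-\big(v_0(\Gamma)-v_0(S)\big)\Big].$$
The bracket is nonnegative. It vanishes exactly when, for every $h$, the vertices of $h$ missed by $J_h$ are private. Lemma 2.1(a) now gives (a).

For (b), the multigraph $\sum_hE(h)$ arises from $S$ by gluing cliques with new vertices along edges. So it is a clique tree if $S$ is.

Conversely, let $\Gamma\in\mathcal T$ and let $J_h=\{e\}$ be regular. Then $h\ne h_0$, so $h$ is a glued clique. The endpoints of the edge along which it was glued meet edges outside $E(h)$, so they are not private. That edge must therefore be $e$. The other vertices of $h$ are private, so nothing is glued to its new edges. Thus $S$ is obtained from a clique tree by deleting leaves. ∎

*Proof of Lemma 2.5.* Let $\Phi$ be the restriction of $F$ to clique trees, viewed as sets of $2$-cells. It depends only on the isomorphism type and vanishes on trees with more than $D$ edges. By Lemma 4.1(b), for $\Gamma\in\mathcal T$ the number $F^*(\Gamma)$ is a sum of values of $\Phi$, given by a formula that does not involve $n$. Define
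$$Q=\sum_{\text{types }\Gamma\in\mathcal T}\frac{\kappa^{|\Gamma|-1}}{\mathrm{aut}(\Gamma)}F^*(\Gamma)^2 .$$
Each contributing type has at most $dD$ vertices and satisfies $w(\Gamma)=-ak$. Counting its copies gives
$$\sum_{\Gamma\in\mathcal T}\mu(\Gamma)F^*(\Gamma)^2=(1-O(D^2/n))\,pQ.$$
It remains to prove that $F^*(h_0)^2\le\rho(\lambda)Q$.

**Matching the coefficients.** Freeze $D$ and $\Phi$. Consider the noiseless model with the same $\kappa$ on $N\to\infty$ vertices, with $p_N=\kappa N^{-ak}$. Constants may now depend on $D$ and $\Phi$. Write $F_g$ for the coefficients of a polynomial $g(Y)$ in this model.

For a multigraph $S$, the coefficient $F_{X_T}(S)$ is the sum of $\mathbb E\prod_{e\in T'\setminus S}Y_e$ over the copies $T'\supseteq S$ of $T$. It vanishes unless $S$ is isomorphic to a subgraph of $T$, and it equals $1$ if $S\cong T$. By the moment estimate (11) in Appendix B.2,
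$$F_{X_T}(S)=O\big(N^{-ak-w(S)}\big). \tag{8}$$
On clique trees with at most $D$ edges, these coefficients form a unitriangular matrix with bounded entries. Hence there is a tree polynomial $g_N$ of degree at most $D$, with bounded coefficients, such that $F_{g_N}=\Phi$ on all clique trees. Along a subsequence, its coefficients converge to those of a tree polynomial $g$.

**Computing the norm.** Let $\Gamma$ consist of at most $D$ cells of size $d$, and expand $F_{g_N}(\Gamma)$ by (6). By (8), each term satisfies
$$N^{(w(\Gamma)+ak)/2}F_{g_N}(S)=O\big(N^{(w(\Gamma)-w(S))/2}\,N^{(-ak-w(S))/2}\big).$$
For a nonzero term, both exponents on the right are nonpositive, by Lemmas 4.1(a) and 2.1(b). They both vanish only if all choices are regular and $S$ is a clique tree, which forces $\Gamma\in\mathcal T$.

Types outside $\mathcal T$ thus contribute $o(p_N)$ to (5), while $F_{g_N}(\Gamma)\to F^*(\Gamma)$ for $\Gamma\in\mathcal T$. It follows that
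$$\mathbb Eg_N^2/p_N\to Q,\qquad\mathbb E[g_N\omega_{h_0}]/p_N\to F^*(h_0).$$
Lemma 2.2 identifies these limits as $\mathbb E_1g^2+\lambda\mathbb E_0g^2$ and $\mathbb E_1g$. Inequality (3) finishes the proof. ∎

## 5 Recovery Beyond the Computational Threshold when $d\ge6$

In this section we prove Theorem 1.3. By Theorem 1.2 we may assume $\lambda\ge1$. Put $\nu=M/(\log n)^2$. Embeddings in this section are unrooted.

### 5.1 Typical Hypergraphs and the Decoder

**Definition 2.** A $d$-uniform hypergraph $K$ is *typical* if the following hold for every $y\ge0$, every $E'\subseteq\mathrm{Proj}(K)$ with $|E'|\le ykM$, and every nonempty $J\subsetneq E(h_0)$.

- **(T1)** $\big||K|-M\big|\le\nu$ and $|\mathrm{Proj}(K)|\ge k|K|-\nu$.
- **(T2)** If $J$ is connected, at most $(y+o(1))n^{v(J)}q^{|J|}$ embeddings of $J$ in $\mathrm{Proj}(K)$ send any given edge of $J$ into $E'$.
- **(T3)** $\sum_{e\in E'}\deg(e)\le(\lambda+7)y^{5/6}kM$, where $\deg(e)$ counts the $d$-cliques of $\mathrm{Proj}(K)$ through $e$.
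- **(T4)** Only $o(n^{v(J)}q^{|J|})$ embeddings of $J$ in $\mathrm{Proj}(K)$, and at most $\nu$ of its $d$-cliques outside $K$, have two edges in one member of $K$.

The $o(\cdot)$ terms refer to a fixed sequence tending to zero slowly enough. Appendix B.6 shows that $\mathcal H$ is typical with high probability.

The decoder outputs any typical $K'$ with $|\mathrm{Proj}(K')\triangle G|\le2k\nu$, or the empty hypergraph if there is none. With high probability $\mathcal H$ itself qualifies.

**Lemma 5.1.** *Let $\mathcal F_{t,t'}$ be the family of pairs $(A,B)=(K\setminus K',K'\setminus K)$ with $|A|=t$ and $|B|=t'$, where $K,K'$ are typical and their projections differ in at most $4k\nu$ edges. For every $z_0>0$ there is $\gamma>0$ such that, for large $n$,*
$$|\mathcal F_{t,t'}|\,p^t\le \mathrm e^{-\gamma t}\qquad\text{for all }t\ge z_0M\text{ and all }t'.$$

*Proof of Theorem 1.3.* We have $\Pr(A\subseteq\mathcal H)\le p^{|A|}$. By Lemma 5.1 and a union bound, with high probability the decoder misses fewer than $z_0M$ hyperedges. This holds for every $z_0>0$, so (T1) gives $|K'\triangle\mathcal H|=o(M)$ in probability. The same holds in expectation, since $|K'|\le2M$ and $\mathbb E|\mathcal H|^2=O(M^2)$. ∎

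### 5.2 Proof of Lemma 5.1

We use the random-order entropy method of Radhakrishnan [Rad97] and Linial and Luria [LL13], revealing the two hypergraphs simultaneously. We may assume that the family is nonempty. Write $t=zM$ and $m=t+t'=2t+O(\nu)$, so that $z_0\le z\le1+o(1)$.

**Exceptional edges.** Call an edge *shared* if it lies in exactly one member of $K$ and exactly one member of $K'$, and these belong to $A$ and $B$ respectively. By (T1), all but $O(\nu)$ edges of $\mathrm{Proj}(A\cup B)$ are shared. Call a member of $A$ *clean* if its edges are shared and lie in $k$ distinct members of $B$, and define clean members of $B$ likewise. By (T1) and (T4), all but $O(\nu)$ members are clean.

**The options at each step.** Choose $(A,B)$ uniformly from $\mathcal F_{t,t'}$. List its $m$ members in uniformly random order, each labeled by its side. An edge is *open for $A$* if it lies in a listed member of $B$ and in no listed member of $A$, and symmetrically for $B$. An *option* consists of a side, an unlisted $d$-set $h$, and a set $J\subseteq E(h)$ of edges open for that side.

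At step $i$ put $u=i/(m+1)$. Up to an error $O(1/m)$, any bounded collection of members has been listed independently with probability $u$ each. For $J\subseteq E(h_0)$, let $\mathrm{comp}(J)$ be its number of components, with $\mathrm{comp}(\emptyset)=0$, and set
$$\varphi_J(u)=\begin{cases}z^{\mathrm{comp}(J)}\,(u(1-u))^{|J|},&|J|<k,\\ 9z^{5/6}\,u^k(1-u),&|J|=k.\end{cases}$$
We claim that, for each side, the expected number of options whose edge set has a given isomorphism type is at most
$$\binom nd\sum_{J\subseteq E(h_0)\text{ of that type}}q^{|J|}\big(\varphi_J(u)+o(1)\big). \tag{9}$$

This is clear for $J=\emptyset$. For $0<|J|<k$ and side $A$, apply (T2) to each component of $J$. There are at most $(z^{\mathrm{comp}(J)}+o(1))n^{v(J)}q^{|J|}$ embeddings in $\mathrm{Proj}(B)$. By (T2) and (T4), we may discard those that use an unshared edge or have two edges in one member of $A$ or $B$. Each remaining embedding is open with probability $(u(1-u))^{|J|}+o(1)$.

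For $|J|=k$, (T3) and (T4) allow the same discarding, except that we keep the clean members of $A$. These contribute at most $t\,u^k(1-u)+o(M)$. An unlisted clean member of $B$ has no edge open for $A$. By (T3), the other cliques contribute at most $(\lambda+7)z^{5/6}M(u(1-u))^k+o(M)$. Since $\binom ndq^k=\lambda M$ and $(\lambda+8)/\lambda\le9$, this proves (9).

**The entropy bound.** Fix $\zeta>0$ and let $b_J(u)=u^{|J|}(1-u)^{k-|J|}$. Give an option of type $J$ the weight
$$\frac{b_J(u)}{\binom ndq^{|J|}(\varphi_J(u)+\zeta)}.$$
By (9), the expected total weight is at most $2$ for large $n$. The next member, together with all its open edges, is an option. By the Gibbs and Jensen inequalities, its entropy given the past is at most $\log2$ minus the expected logarithm of its weight.

For a clean member, the set of open edges has law $b_J(u)+O(1/m)$. Unclean members contribute $o(1)$, since they have probability $O((\log n)^{-2})$ and all log-weights are $O(\log n)$.

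The whole list has entropy $\log|\mathcal F_{t,t'}|+\log m!$. Summing over $i$ gives
$$\log|\mathcal F_{t,t'}|\le2t\Big[\log\frac{\binom nd}t+1+\frac k2\log q+I_\zeta\Big]+o(M),\qquad I_\zeta=\int_0^1\sum_Jb_J\log\frac{\varphi_J+\zeta}{b_J}\,du.$$
Since $\binom nd/t=1/(zp)$ and $q^k=\lambda p$,
$$t^{-1}\log\big(|\mathcal F_{t,t'}|p^t\big)\le\log\lambda+2-2\log z+2I_\zeta+o(1). \tag{10}$$

**Evaluating the integral.** As $\zeta\downarrow0$, we have $I_\zeta\to I_0$ uniformly for $z\in[z_0,2]$. Let $c_j$ be the mean number of components of a uniform $j$-subset of $E(h_0)$, and let $L=\sum_{i=1}^{k+1}1/i$. We use
$$\int_0^1\sum_{|J|=j}b_J\,du=\frac1{k+1},\qquad\int_0^1(2ku-k)\log(1-u)\,du=-\frac k2,\qquad\int_0^1u^k\log(1-u)\,du=-\frac L{k+1}.$$
They give
$$I_0=-\frac k2+\frac{(k-1)L+\log9}{k+1}+\sigma\log z,\qquad\sigma=\frac1{k+1}\Big(\frac56+\sum_{j=1}^{k-1}c_j\Big).$$

We have $\sigma\ge1$ as soon as $\sum_{j=2}^4(c_j-1)\ge7/6$. Counting disconnected edge sets, this sum equals
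$$\frac{45}{105}+\frac{210}{455}+\frac{390}{1365}=\frac{107}{91}\quad(d=6),\qquad\frac12+\frac{12}{19}+\frac{10}{19}\quad(d=7).$$
For $d\ge8$, note that $\mathrm{comp}(J)$ is at least $|J|$ minus the number of adjacent pairs of edges. Two random edges are adjacent with probability $4/(d+1)$, so the terms $j=2,3$ alone give at least $3-16/(d+1)$. All these values exceed $7/6$.

Finally, $L\le\log k+0.68$ for $k\ge15$. With $I_0$ in place of $I_\zeta$, the right side of (10) is therefore at most
$$\log\lambda+2-k+2L+o(1)\le3.36-\log30+o(1)<-0.04.$$
Taking $\zeta$ small proves the lemma. ∎

## 6 Open Problems

1. Does Theorem 1.1 hold at $\varepsilon=0$ without the growth condition of Theorem 1.4(b)?
2. Is there also a gap for $d=3,4,5$?
3. For $d\ge6$ and $\varepsilon=0$, can an efficient algorithm achieve exact recovery for all $\lambda<\lambda_d^*$?
4. What degree is needed to beat belief propagation? We have not optimized $c$.
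5. Can hardness above $\lambda_d^*$ be derived by reduction from a standard average-case problem?

## A Analysis of Belief Propagation

### A.1 The Recursion and Formula (2)

The recursion is the unweighted case of the cavity equations in [ATSZ22]. Let $Q_1^t$ and $Q_0^t$ be the laws of the first $t$ generations below an edge whose creator is true and false, respectively. Let $R_t=dQ_0^t/dQ_1^t\in[0,\infty]$. Under $Q_0^{t+1}$, one true child is added to a Poisson process of false children. Therefore
$$R_{t+1}=\frac1\lambda\sum_{\text{children }h}Z_h,\qquad Z_h=\prod_{e\text{ created by }h}\frac1{R_t(e)}.$$
From now on $R_t$ has its law under $Q_1^t$. For a false child and $\psi\ge0$ with $\psi(0)=0$, a change of measure gives
$$\mathbb E\psi(Z_h)=\mathbb E[W_t\,\psi(1/W_t);\,W_t>0].$$
This yields (1).

The infimum in (2) is attained at $\pi=dP_1/d(P_1+\lambda P_0)$ and equals $1-\mathbb E_1\pi$. On the first $t$ generations this density is $(1+\lambda\prod_{e\in E(h_0)}R_t(e))^{-1}$. Martingale convergence proves that $\rho$ exists and satisfies (2).

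For $\lambda'>\lambda$, attach to each edge $\mathrm{Poi}(\lambda'-\lambda)$ further false children, with descendants generated at parameter $\lambda'$. This turns both laws at $\lambda$ into the corresponding laws at $\lambda'$ without using the marks. By (2) and Jensen's inequality, $\rho(\lambda')\le\rho(\lambda)$.

### A.2 Upper Bounds on $\lambda_d^*$

Fix $\beta\in(0,1)$. Put $\alpha_t=\Pr(R_t<\beta)$ and $v_t=\mathbb E[R_t^{-1};R_t\ge\beta]$, so that $\alpha_0=0$ and $v_0=1$. Keep only the children whose $k-1$ messages are all at least $\beta$. This gives a compound Poisson variable $R'\le R_{t+1}$ with mean $m=(1-\alpha_t)^{k-1}$ and variance $V=v_t^{k-1}/\lambda$. If $m\ge\beta$, then
$$\alpha_{t+1}\le\exp\Big(-\frac{(m-\beta)^2}{2V}\Big),\qquad v_{t+1}\le\frac1m+\frac V{\beta m^2}.$$
The first bound is the Chernoff bound for nonnegative jumps. The second follows from
$$\frac1{\max(r,\beta)}\le\frac1m-\frac{r-m}{m^2}+\frac{(r-m)^2}{\beta m^2}\qquad(r\ge0).$$

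Let $K=\max(k,15)$, $\lambda\ge12K$ and $\beta=1/2$. We show by induction that $\alpha_t\le \mathrm e^{-\lambda/24}$ and $v_t\le1+1/K$. Since $\mathrm e^{-\lambda/24}\le1/(4K^2)$, these bounds give $m\ge1-1/(4K)\ge59/60$ and $V\le \mathrm e/\lambda$. Hence $\alpha_{t+1}\le \mathrm e^{-0.042\lambda}$ and $v_{t+1}\le1+0.73/K$, which closes the induction. It follows that
$$\rho(\lambda)\le\sup_t\big(k\alpha_t+v_t^k/\lambda\big)\le k\mathrm e^{-\lambda/24}+\mathrm e/\lambda\le5/\lambda.$$

Next let $\lambda=k/\gamma$ with $\gamma<1/\mathrm e$ fixed, and take $\beta\in(\mathrm e\gamma,1)$. For large $k$, the same recursion preserves $\alpha_t\le k^{-3}$ and $v_t\le1+1/k$, because then $m=1-O(k^{-2})$ and $V\le \mathrm e\gamma/k$. So $\rho<1$, and $\lambda_d^*\le(\mathrm e+o(1))k$.

### A.3 Lower Bounds on $\lambda_d^*$

Let $B_t=\mathbb E\sqrt{R_t}$. Subadditivity of the square root gives $B_{t+1}\le\sqrt\lambda\,B_t^{k-1}$. For $\lambda<1$ this forces $B_t\to0$ and $\rho=1$. Hence $\lambda_d^*\ge1$.

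Now fix $\gamma>1/\mathrm e$, let $\lambda=k/\gamma$, and suppose that $\rho<1$ for arbitrarily large $k$. The nonnegative supermartingale $R_t$ converges to a limit $R$ with $\mathbb ER\le1$ and $B=\mathbb E\sqrt R>0$. Since $B\le\sqrt\lambda B^{k-1}$, we have $1-B=O(k^{-1}\log k)$. Let $W$ be a product of $k-1$ independent copies of $R$, and put
$$\xi=\frac1{\lambda W}\in(0,\infty],\qquad s=k\,\mathbb E\min(\xi,1).$$
Passing to the limit in (1),
$$\Psi(\theta):=-\log\mathbb E\,\mathrm e^{-\theta R}=\mathbb E\frac{1-\mathrm e^{-\theta\xi}}\xi,\qquad \theta-(\theta+\theta^2)\frac sk\le\Psi(\theta)\le\theta.$$

**Step 1: $s=O(1)$.** We have $\Psi(1)\le1-s/(3k)$. Also $\mathrm e^{1-r}-1\le1-r+C(1-\sqrt r)^2$ for an absolute constant $C\ge1$. Taking expectations gives $s/(3k)\le2C(1-B)$. Thus $s=O(\log k)$, and $\mathbb E\sqrt W\le \mathrm e^{-bs}$ for an absolute constant $b>0$. By Markov's inequality, $W\le4\mathrm e^{-2bs}$ with probability at least $1/2$. Hence $s\ge\frac12\min(k,\gamma \mathrm e^{2bs}/4)$, which forces $s=O(1)$.

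**Step 2: $\xi$ is small.** Put $\hat R=R+k^{-2}$, and let $\hat W\ge W$ be the corresponding product. Use the lower bound on $\Psi$ for $\theta\le\sqrt k$, and monotonicity of $\Psi$ beyond that point. This gives $\Pr(R<1/2)=O(\mathrm e^{-\sqrt k/2})$ and
$$\mathbb E\hat R^{-2}=\int_0^\infty\theta\,\mathrm e^{-\theta/k^2-\Psi(\theta)}\,d\theta\le1+O(1/k).$$
So $\mathbb E\hat W^{-2}=O(1)$. When all factors of $W$ are at least $1/2$, we have $\hat W\le2W$. Therefore $\Pr(\xi>k^{-1/4})=O(k^{-3/2})$.

**Step 3: a contradiction.** By Step 2, $\Psi(\theta)=\theta-\theta^2s/(2k)+o(1/k)$ uniformly for bounded $\theta$. Together with $\Psi(\theta)\le\theta$, this gives
$$\mathbb E\hat R^{-1}=\int_0^\infty \mathrm e^{-\theta/k^2-\Psi(\theta)}\,d\theta\ge1+\frac{s-o(1)}k.$$
Using $\min(y,1)\ge y-y^2$, we obtain
$$s\ge\gamma\,\mathbb E\hat W^{-1}-O(1/k)\ge\gamma \mathrm e^s-o(1).$$
But $\gamma \mathrm e^s-s\ge1+\log\gamma>0$ for all $s$. This contradiction completes the proof of Theorem 1.2. ∎

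## B Deferred Proofs

### B.1 Proof of Lemma 2.1

A set of $j$ new vertices of a glued clique spans, together with the base edge, at most $\binom{j+2}2-1$ new edges. Moreover,
$$j-a\Big(\binom{j+2}2-1\Big)=\frac{j(d-2-j)}{d+1}\ge0.$$
Part (a) follows, because $\mathrm{def}(J)=v(J)-2-a(|J|-1)$ is an integer multiple of $1/(d+1)$.

For (b), the root contributes at least $-ak$ to $w(S)$, with equality only if all its edges are present. Each glued clique contributes at least $0$, with equality only if $S$ contains none of its new vertices or all of its new edges. In the second case $S$ contains the endpoints of the base edge. If the creator of that edge is not the root, one of these endpoints is a new vertex of the creator, so equality forces the creator to be present too. ∎

### B.2 Proof of Lemma 2.2

Let $r(J)$ be the total rate of the cells containing all edges of a simple graph $J$. Then
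$$\mathbb E\prod_e(1+t_e)^{Y_e}=\exp\Big(\sum_{J\ne\emptyset}r(J)\prod_{e\in J}t_e\Big).$$
So the factorial moment indexed by a fixed multigraph $U$ is a sum of $\prod_Jr(J)$ over partitions of its edges into simple blocks. A single edge has $r=(1+o(1))q$, and a $d$-clique has $r=q^k/\lambda$. Every other block has $r=O(q^{|J|}n^{-1/(d+1)})$, by Lemma 2.1(a). All these moments are therefore $O(q^{|U|})$, and for simple $U$,
$$\mathbb E\prod_{e\in U}Y_e=q^{|U|}\Big(\sum_{\mathcal M}\lambda^{-|\mathcal M|}+o(1)\Big), \tag{11}$$
where $\mathcal M$ ranges over families of edge-disjoint $d$-cliques of $U$. Replacing factors $Y_e$ by $Y_e^2$ or by $\mathbf 1\{Y_e\ge1\}$ changes the left side by $O(q^{|U|+1})$.

If $T$ has $m$ glued cliques, (11) gives
$$\frac{\mathbb EX_T}p\to\frac{((d-2)!)^m}{\mathrm{aut}(T)}\sum_{\mathcal M}\lambda^{m+1-|\mathcal M|}.$$
This equals $\mathbb E_1X_T+\lambda\mathbb E_0X_T$. Indeed, classify embeddings in the random tree by the family $\mathcal M$ sent to true cliques. Exactly the edge-disjoint families are possible. Each false clique contributes a factor $\lambda$, and each glued clique has $(d-2)!$ labelings.

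The identity $\mathbb E[\omega_{h_0}\psi(Y)]=p\,\mathbb E\psi(Y+\mathbf 1_{E(h_0)})$ gives the same sum restricted to $\mathcal M\ni h_0$, which is $\mathbb E_1X_T$.

Finally, expand $X_TX_{T'}$ according to the union $U$ and the intersection $I$ of the two copies, where $I$ includes all common vertices. Then $w(U)=-2ak-w(I)$. By Lemma 2.1(b), either $U$ is a clique tree, or $w(U)<-ak$ and its type contributes $o(p)$. Only unions of the first kind occur in the random tree. This proves the first limit. It also gives $\|X_T\|=O(\sqrt p)$, so $\omega_{h_0}$ may be replaced by $x$. ∎

### B.3 Proof of Lemma 2.3

We show by induction on $t$ that counts of edge-rooted clique trees of depth at most $t$ span a dense subspace of $L^2(Q_0^t+Q_1^t)$. Their span is an algebra, and the case $t=0$ is trivial.

Assume the claim for $t$. Take products of counts over the $k-1$ new edges of a child, and average over relabelings of its new vertices. These functions span a dense subspace of the square-integrable functions of one child, under the sum of its true and false laws.

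Let $N$ be the number of children of an edge. On $\{N=j\}$, any square-integrable function can therefore be approximated by combinations of
$$U=\sum_{h_1,\dots,h_j\text{ distinct}}\phi_1(h_1)\cdots\phi_j(h_j),$$
with $\phi_i$ of the above form. Each $U$ is a combination of counts, and $\mathbb E[U^2\mid N]\le C(1+N)^{2j}$.

Polynomials are dense in $L^2$ of any finite measure on $\mathbb N$ with an exponential moment. Hence $\mathbf 1\{N=j\}U$ is a limit of functions $P(N)U$ with $P$ a polynomial. This completes the induction. Taking products over the root edges and using martingale convergence proves the lemma. ∎

### B.4 From Polynomials in $G$ to Polynomials in $Y$

Let $f=\sum_{|S|\le D}f_S\prod_{e\in S}G_e$, with $\|f\|\le1$, $D\le n^c$ and $n^{-c}\le\varepsilon\le1$. By (5), $|F(S)|\le(\varepsilon q)^{-|S|/2}\le n^D$ for these $S$. On the other hand,
$$F(S)=f_S\Pr(S\cap G=\emptyset)+\sum_{S'\supsetneq S}f_{S'}\Pr(S\cap G=\emptyset,\ S'\setminus S\subseteq G).$$
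The first probability is at least $1/2$. Downward induction gives $|f_S|\le2n^D(4n^2)^{D-|S|}$, so $\sum_S|f_S|\le n^{O(D)}$.

Replace each $G_e$ by $P(Y_e)$, where $P(y)=1-\prod_{j=1}^r(1-y/j)$. The resulting polynomial $\tilde f$ has degree at most $rD$, and equals $f$ unless some $Y_e$ exceeds $r$. That event has probability at most $n^2(2q)^r$.

For integers $y\ge0$ we have $|P(y)|\le2^y$. Also $\mathbb E\,16^{\sum_{e\in S}Y_e}\le\exp(2\cdot16^kqD)=O(1)$. By Hölder's inequality,
$$\|\tilde f-f\|\le n^{O(D)}(2q)^{r/4},$$
which is at most $p$ when $r=CD$ and $C$ is large. ∎

### B.5 Proof of Theorem 1.4

(a) Let $f$ be symmetric, of degree at most a fixed $D$. Put $A=\max_Sn^{w(S)/2}|F(S)|$, where $S$ ranges over simple graphs. For a set $\Gamma$ of at most $D$ edge-disjoint $d$-cells, (5) and Lemma 4.1(a) give
$$n^{w(\Gamma)/2}|F(\Gamma)|=O(\|f\|),\qquad n^{w(\Gamma)/2}|F(\Gamma)-F^*(\Gamma)|=o(A).$$

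Given $S$ with $|S|\le D$, form $\Gamma_S$ by covering each edge with its own $d$-cell on new vertices. Then $w(\Gamma_S)=w(S)$. A regular choice consisting only of single edges gives a graph isomorphic to $S$, by a permutation of private vertices. So $F^*(\Gamma_S)$ is a positive integer multiple of $F(S)$, plus boundedly many terms $F(S')$ with $|S'|>|S|$ and $w(S')=w(S)$.

Downward induction on $|S|$ gives $A=O(\|f\|)+o(A)$, and hence $A=O(\|f\|)$. The restriction of $F-F^*$ to $\mathcal T$ therefore has norm $o(\|f\|)$. Lemma 2.5 finishes the proof as in Section 2.4.

(b) Let $D=\deg f$. The error $\mathbb E(f-x)^2/p$ is a polynomial of degree at most $2D$ in $1-\mathrm e^{-\varepsilon q}$ for input $G$, or in $\varepsilon$ for input $Y$. By the Markov brothers' inequality, a polynomial of degree $m$ bounded by $K$ on $[0,b]$ has derivative bounded by $2m^2K/b$ there. The errors at $\varepsilon=0$ and $\varepsilon=n^{-c}$ thus differ by $O(D^2n^{2c/5-c})=o(1)$. Now apply Theorem 1.1. ∎

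### B.6 The Random Hypergraph Is Typical

We use the estimates of Appendix B.2 with $\varepsilon=0$.

**(T1) and (T4).** The size of $\mathcal H$ is binomial, and $k|\mathcal H|-|\mathrm{Proj}(\mathcal H)|\le\sum_e\binom{Y_e}2$ has mean $O(qM)$. Each object counted in (T4) gives a partition of its edges with a block of between $2$ and $k-1$ edges, which costs a factor $O(n^{-1/(d+1)})$. Chebyshev's and Markov's inequalities give both properties.

**(T2).** Fix an oriented edge of $J$. Let $X_{uv}$ count the embeddings sending it to $(u,v)$, divided by $n^{v(J)-2}q^{|J|-1}$. Since $J$ contains no $d$-clique, (11) gives $\mathbb EX_{uv}=(1+o(1))q$.

Likewise $\mathbb EX_{uv}^2=(1+o(1))q$. Indeed, two copies meeting only in $\{u,v\}$ contain no $d$-clique, and any larger overlap costs a power of $n$ by the calculation in Appendix B.1. Hence
$$\mathbb E\sum_{uv\in\mathrm{Proj}(\mathcal H)}(X_{uv}-1)^2=o(M).$$
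Markov's inequality and Cauchy–Schwarz give (T2) for all $E'$ at once.

**(T3).** For $1\le r\le6$, count the choices of an edge and an ordered $r$-tuple of distinct $d$-cliques through it. Call the union a *book* if the cliques are otherwise vertex-disjoint.

Tuples that are not books have expected count $o(M)$. To see this, add their cliques one at a time. By Appendix B.1 no step increases the exponent of $n$. The first step that reuses a further vertex decreases it, since a book contains no other $d$-clique.

By (11), books have expected count $(1+o(1))kM(\lambda^r+r\lambda^{r-1})$. This count is concentrated by Chebyshev's inequality, since every subgraph $I$ of a book with at least one vertex has $v(I)>a|I|$. The numbers $\lambda^r+r\lambda^{r-1}$ are the factorial moments of $1+\mathrm{Poi}(\lambda)$. Therefore, in probability,
$$\frac1{kM}\sum_e\deg(e)^6\to\mathbb E(1+\mathrm{Poi}(\lambda))^6<(\lambda+7)^6.$$
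Hölder's inequality gives (T3). ∎
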